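# Regular qubit arrays from randomly placed color centers in diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalable arrays of interacting nitrogen-vacancy (NV) centers are usually expected to require deterministic creation and nanometer-scale placement. We prove that, given ideal pulses, neither is necessary. A sequence of global microwave pulses and linear field gradients, chosen without any knowledge of the sample, converts an unpatterned layer of density $\rho$ into a square lattice of single-spin qubits. For a fraction $p$ of defective sites, the nearest-neighbor coupling is uniform and of order $\rho J_0/\ln(1/p)$, where $J_0$ is the dipolar constant. The gate time is independent of the required accuracy, whereas it must diverge for composite pulses. We also find the exact placement tolerance for a pair of sites. These results establish a principle, and the rates for unpatterned layers remain too slow for present samples.

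## 1 Introduction

Quantum processors and simulators need a known number of qubits with known couplings. Color centers in diamond provide long-lived spins, but their number and positions are left to chance. The best-filled Poisson array has exactly one center at only a fraction $1/e$ of its sites, and the dipolar interaction turns modest displacements into large coupling errors.

In their review, Rodgers et al. [1] single out deterministic placement as one of two grand materials challenges. Localized irradiation of delta-doped layers now reaches a few nanometers in depth and tens of nanometers laterally [2], which still exceeds the spacing needed for strong dipolar coupling.

Several control methods address parts of this problem. Composite and shaped pulses suppress coupling errors when each site holds one qubit [3–5]. Gradient filters reshape interactions among spins at known positions [6,7]. In random NV ensembles, gradients have produced collective twisting and metrological gain [8,9], though not a qubit register. Subensemble control can isolate the coupling between two groups of spins, but it retains the disordered coupling strengths [10]. Uncertain occupancy has been treated using approximate collective NV qubits [11], multiply occupied rare-earth channels [12], Rydberg blockade [13], and translation-invariant operations on atoms held in an optical lattice [14].

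Here we remove unknown position and unknown occupancy together. To our knowledge, this is the first sample-independent protocol that does so with arbitrarily small error. It has two new ingredients: a gradient filter equal to the reciprocal of the dipolar coupling, and a measurement-free selection of one center per site.

## 2 Model and metrics

### 2.1 Spins and controls

The centers lie in a layer $0\le z\le h$ with their axes along $z$. Each has levels $+,0,-$, and $Z=\mathrm{diag}(1,0,-1)$. With $\hbar=1$, the secular interaction is

$$
H=\sum_{i<j}J_{ij}D_{ij},\qquad D=Z\otimes Z-\tfrac12F,\qquad F=\sum_{m=\pm}\big(|m0\rangle\langle 0m|+\mathrm{h.c.}\big).
\tag{1}
$$

Here $\|D\|=1$ and $J_{ij}=J(\mathbf r_j-\mathbf r_i)$, where

$$J(x,y,z)=J_0\,\frac{x^2+y^2-2z^2}{r^5},\qquad J_0\approx2\pi\times52\ \mathrm{MHz\,nm^3}.$$

We allow two controls. A global pulse applies the same element of $SU(3)$ to every center. A gradient pulse applies $\exp[-i\sum_j(\mathbf q\cdot\mathbf r_j)Z_j]$ for any chosen $\mathbf q$. Both are instantaneous and error-free, all centers start in level $0$, and decoherence is neglected. Time always means time spent evolving under $H$.

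Placing a pulse sequence $V$ and its inverse around a free interval gives evolution under $V^\dagger HV$. We call $V$ a *frame*. A cycle of frames defines an average Hamiltonian, and we describe the time shares within a cycle as probabilities.

### 2.2 Yield and coupling strength

Draw a square lattice of spacing $a$ on the layer, and center a $w\times w$ *window* on each site. Divide each window into $S$ equal stripes. The *active center* of a site is the center in its leftmost singly occupied stripe, and its levels $\pm$ form the qubit. None of this geometry is fabricated. It is defined by the pulses.

We assume $a-w>\sqrt2\,h$ and set

$$
\chi=\frac{J_0}{9.6\,\ell}\left[\ell^2+3h^2+\frac{9h^4}{(a-w)^2-2h^2}\right]^{-1},\qquad \ell^2=(a+w)^2+w^2+h^2 .
\tag{2}
$$

Consider a spatially periodic circuit that starts with every qubit in level $+$. It contains arbitrary single-qubit gates and $d$ layers of gates $e^{-i\theta\sigma^z\sigma^z}$, with $|\theta|\le\pi/4$, on disjoint parallel nearest-neighbor bonds. Any circuit on a finite block can be written in this form.

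Pair the sites once into horizontal *dominoes*. The *light cone* of an observable consists of the sites reached by following the gates backward from it, together with their domino partners.

**Theorem 1.** *Let the centers form a Poisson process of density $\rho$ in a bounded part of the layer, with $\rho w^2h=S$. For every such circuit, every $n$ and every $\varepsilon>0$, there is a pulse sequence with the following properties.*

1. *It depends neither on the positions of the centers nor on the size of the sample. Its duration is at most $(8\pi S+\pi d/4)/\chi$. At fixed $w/a$ and $h/a$, its length is polynomial in $1/\varepsilon$, $n$, $d$, $S$ and the period.*
2. *Let $O$ be an observable whose light cone has at most $n$ sites, with windows inside the sample. With probability at least*
$$1-n(1-1/e)^S-\varepsilon\tag{3}$$
*over the sample, all these sites have active centers, and the final expectation of $O$ is within $\varepsilon\|O\|$ of its value in the ideal circuit.*

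For example, take $w=a/2$ and $h=a/4$. The bare coupling between neighboring windows then varies by more than a factor of 35, while the engineered coupling is uniform, with

$$
\chi>\frac{J_0}{47a^3}=\frac{\rho J_0}{752\,S}.
\tag{4}
$$

The choice $S=\lceil2.2\ln(1/p)\rceil$ gives $(1-1/e)^S\le p$. No method that draws each qubit from its own window can use $S<\ln(1/p)$, because a window is empty with probability $e^{-S}$. A defect-free register of $n$ qubits therefore costs only a factor of order $\ln(n/\varepsilon)$ in speed. For comparison, all $n$ windows are singly occupied by chance with probability at most $e^{-n}$.

## 3 Replacing materials precision by control

### 3.1 Addressing

The first requirement is to act on a region without knowing which centers it contains. We use the Shinnar–Le Roux construction from magnetic resonance imaging [15].

**Lemma 2** (known). *Let $0\le f(\varphi)\le1$ be a trigonometric polynomial of degree at most $m$. There are $R_0,\dots,R_m\in SU(2)$ such that*
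$$V(\varphi)=R_me^{-i\varphi\sigma^z/2}R_{m-1}\cdots e^{-i\varphi\sigma^z/2}R_0$$
*satisfies $|V_{11}|^2=f$.*

*Proof.* The Fejér–Riesz theorem gives two polynomials in $e^{i\varphi}$ with squared moduli $f$ and $1-f$. They form a unit vector for every $\varphi$, so its constant and degree-$m$ coefficients are orthogonal. Rotate these onto the first and second axes, and divide the second component by $e^{i\varphi}$. This lowers the degree, and induction finishes the proof. ∎

Remove a margin of width $\delta$ from all four sides of each stripe, and call the remainder a *tile*. The removed part of a window is its *guard*. A window is *clean* if its guard contains no center.

**Lemma 3.** *Given a tile, a period $P$ and $u\in SU(3)$, a sequence of $O(Pa/\delta\eta^2)$ pulses acts within $\eta$ of $u$ on that tile and its translates by $Pa\mathbb Z^2$. It acts within $\eta$ of the identity outside the corresponding stripes.*

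*Proof.* A gradient pulse supplies $e^{-i\varphi\sigma^z/2}$ on levels $\pm$, with $\varphi=2\pi x/Pa$. Let $f$ be the degree-$m$ Fejér mean of the indicator of the tile's $x$-range, widened by $\delta/2$. Then $1-f$ on that range, and $f$ outside the stripe's range, are $O(Pa/m\delta)$.

For $V$ from Lemma 2, $\|V^\dagger\sigma^zV-\sigma^z\|=2\sqrt{1-f}$ and $\|V^\dagger\sigma^zV+\sigma^z\|=2\sqrt f$. Hence $e^{-i\theta\sigma^z/2}V^\dagger e^{-i\theta\sigma^z/2}V$ approximates $e^{-i\theta\sigma^z}$ inside and the identity outside. Conjugation by global pulses gives any rotation of any two levels.

The group commutator of an $x$-selective and a $y$-selective rotation acts only on the intersection. Every element of $SU(2)$ is a commutator, and every element of $SU(3)$ is a product of three two-level rotations. ∎

### 3.2 Placement

A gradient can multiply a coupling by $\cos(\mathbf q\cdot\mathbf s+\phi)$, where $\mathbf s$ is the true displacement of the pair [6,7]. We average these factors to $1/J(\mathbf s)$, so that the displacement drops out without being measured.

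For a horizontal bond, $\mathbf s$ lies in the box $|x-a|\le w$, $|y|\le w$, $|z|\le h$. Vertical bonds follow by symmetry.

**Lemma 4.** *For every $\eta>0$, there is a probability distribution on polynomially many (in $1/\eta$) pairs $(\mathbf q,\phi)$ such that, throughout the box,*
$$\big|\mathbb E\cos(\mathbf q\cdot\mathbf s+\phi)-6\chi/J(\mathbf s)\big|\le\eta .\tag{5}$$

*Proof.* Let $\|f\|_*$ be the infimum of the total variation of measures $\mu$ with $f(\mathbf s)=\int e^{i\mathbf q\cdot\mathbf s}d\mu$ on the box. This norm is submultiplicative, and Fourier transforms of probability measures have norm at most one. We bound each factor in

$$\frac{J_0}{J}=r\left[r^2+3z^2+\frac{9z^4}{x^2+y^2-2z^2}\right].$$

For $|t|\le1$,
$$t=\frac8{\pi^2}\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}\sin\frac{(2k+1)\pi t}{2},$$
and the absolute values of the coefficients sum to one. Thus $\|x\|_*\le a+w$, $\|y\|_*\le w$, $\|z\|_*\le h$ and $\|r^2\|_*\le\ell^2$.

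Gaussians have norm at most one, so $\|1-e^{-tr^2}\|_*\le\min(2,t\ell^2)$. Inserting this in
$$r=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-tr^2})\,t^{-3/2}dt$$
gives $\|r\|_*\le\sqrt{8/\pi}\,\ell<1.6\,\ell$.

Put $b=a-w$. On the box, $e^{-tx^2}=e^{-tb^2}e^{-2tb|x-b|}e^{-t(x-b)^2}$, which has norm at most $e^{-tb^2}$. Also $\|e^{2tz^2}\|_*\le e^{2th^2}$. Integrating $e^{-t(x^2+y^2-2z^2)}$ over $t>0$ gives
$$\big\|(x^2+y^2-2z^2)^{-1}\big\|_*\le(b^2-2h^2)^{-1}.$$

Together these bounds give $\|6\chi/J\|_*<1$, and by continuity the same holds on a slightly larger box. Convolve with a smooth bump of width proportional to $\eta$. This changes the function by $O(\eta)$ and multiplies $\mu$ by a rapidly decaying function of modulus at most one. Truncating $\mathbf q$ and rounding it to a grid leaves polynomially many terms. Finally, take the real part and assign any unused probability equally to $(\mathbf 0,0)$ and $(\mathbf 0,\pi)$. ∎

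Now choose a periodic set of disjoint parallel bonds $(A,B)$. Assign to each tile an operator $cQ$, where $|c|\le1$ and $Q$ is Hermitian with eigenvalues $1,0,-1$. Write $Q_i$ for the operator assigned to the tile containing center $i$.

Let $I$ be the set of centers in a finite collection of clean windows that contains both ends of every chosen bond it meets. The target Hamiltonian on $I$ is

$$
H_0=\chi\sum_{(A,B)}\Big(\sum_{i\in A}Q_i\Big)\Big(\sum_{j\in B}Q_j\Big).
\tag{6}
$$

Let $\Lambda_1$ be the sum of $|J_{ij}|$ over pairs with at least one member in $I$. Let $\Lambda_R$ be the part of that sum from pairs farther apart than $R$.

**Proposition 5.** *For $R\ge3a$ and $\eta>0$, there is a cycle of frames, independent of the positions and of $I$, in which the terms of $H$ touching $I$ average to $H_0+E$, with*
$$\|E\|\le5\eta\Lambda_1+\Lambda_R .$$

*Proof.* Enlarge the period so that $Pa\ge R+2a$. A *group* is a bond or an unbonded site, together with its periodic translates. First suppose that the selective pulses and Eq. (5) are exact. We nest four averages.

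*(i) Isolation.* This step follows the method of Ref. [10], and uses the fact that the spin-1 dipolar interaction can be averaged to zero [16]. Give each group the frame $g=WC$. Here $C$ is a uniformly random qutrit Clifford operator shared by all groups. The $W$ are uniformly random qutrit Pauli operators, pairwise independent between groups. On windows $B$, use $ug$ in place of $g$, with $u=\mathrm{diag}(-1,1,-1)$.

Averaging over $W$ annihilates every traceless single-center operator. Since $D$ is a sum of products of traceless operators, a center in $I$ decouples from all centers outside the windows of its group. This includes centers in the guards of other groups, whose frames involve at most one other $W$.

The Clifford group is a unitary 2-design [17]. For traceless $G$, it follows that
$$\mathbb E\,(g\otimes g)^\dagger G\,(g\otimes g)=\tfrac18\,\mathrm{tr}(G\,\mathrm{SWAP})\,\big(\mathrm{SWAP}-\tfrac13\big).$$
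Within a window, $\mathrm{tr}(D\,\mathrm{SWAP})=2-2=0$. Across a bond, $u$ reverses the sign of $F$, so this trace is $4$. The surviving operator is
$$\tfrac12\big(\mathrm{SWAP}-\tfrac13\big)=\tfrac14\sum_\mu\lambda_\mu\otimes\lambda_\mu,$$
where the $\lambda_\mu$ are the Gell-Mann matrices.

*(ii) Filtering.* Draw $(\mathbf q,\phi)$ from Lemma 4. Apply $e^{-i(\mathbf q\cdot\mathbf r)Z/2}$ everywhere and $e^{-i\phi Z/2}$ on $B$. The surviving operator is invariant under equal rotations of both centers. It therefore becomes
$$\tfrac14\sum_\mu\lambda_\mu\otimes e^{i\Delta Z/2}\lambda_\mu e^{-i\Delta Z/2},\qquad\Delta=\mathbf q\cdot\mathbf s+\phi .$$

*(iii) Projection.* Let $X$ and $Y$ be the Pauli matrices on levels $\pm$, extended by zero. Order the eigenbasis of $X$ so that $X=\mathrm{diag}(1,-1,0)$. On $A$, average over the three powers of $\mathrm{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$, which removes off-diagonal operators. Then average over the identity and the transpositions $(13)$ and $(23)$. This maps $X$ to $\frac23X$ and $\mathrm{diag}(1,1,-2)$ to zero, leaving
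$$\tfrac16\,X\otimes(X\cos\Delta-Y\sin\Delta).$$
On $B$, averaging over the identity and $X+|0\rangle\langle0|$ removes $Y$. By Eq. (5), each pair across the bond now has the interaction
$$J(\mathbf s)\cdot\frac16\cdot\frac{6\chi}{J(\mathbf s)}\,X\otimes X=\chi\,X\otimes X .$$

*(iv) Assignment.* On each tile, rotate $X$ to $\pm Q$ with mean sign $c$. Choose the signs on $A$ independently of those on $B$. This gives Eq. (6).

To count errors, use Lemma 3 to realize each frame within $\eta$ on each center. This changes a pair operator by at most $4\eta$, and the error in Eq. (5) adds less than $\eta$. Periodic translates of the same group lie beyond $R$, so their contribution is bounded by $\Lambda_R$. ∎

The cycle has polynomially many frames. For the $W$, label the groups by distinct vectors $v\in\mathbb F_9^k$ and label the Pauli operators by $\xi\cdot v+\xi_0$, with $\xi,\xi_0$ uniform. For the signs, threshold one uniform variable on each side of the bonds.

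### 3.3 Yield

Equation (6) removes the positions but still depends on the number of centers. We now select one center per window by testing its stripes in turn. The idea of searching for a subset with exactly one member comes from Ref. [18]. The tests adapt the single-qubit evaluation of symmetric Boolean functions in Ref. [19].

Call a site *usable* if its window is clean, contains at most $M$ centers, and has a singly occupied tile.

**Proposition 6.** *Given exact selective pulses and Hamiltonians of the form (6), a fixed sequence of duration less than $8\pi S/\chi$ acts as follows on every domino of two usable sites. It puts each active center in level $+$ and leaves all other centers of the two windows in level $0$.*

*Proof.* Let $\nu=\sum_i\omega_iZ_i$ on one window, with a weight $\omega_i\in\{0,1,2\}$ on each tile. Equation (6) couples $\nu$ to $\sigma^z$ on any chosen pair of levels in any chosen tiles of the other window.

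Set $K=2M+1$. In time $2\pi/K\chi$, each target center undergoes $e^{-i\varphi\sigma^z/2}$ with $\varphi=2\pi\nu/K$. Half this time suffices if no weight equals 2. Apply Lemma 2 with

$$f(\varphi)=1-\Big|\frac1K\sum_{l=0}^{K-1}e^{il(\varphi-2\pi k/K)}\Big|^2 .$$

For $|\nu-k|<K$, the resulting matrix is off-diagonal if $\nu=k$ and diagonal otherwise. We can therefore *flip the target if and only if $\nu=k$*, exactly up to phases. This test takes less than $2\pi/\chi$, or less than $\pi/\chi$ if no weight equals 2.

We select in one window and use the other as a helper. In the first stage, the helper starts entirely in level $0$ and its flips exchange $0$ and $+$. Its total $Z$ is $k_0=0$ at rest. Once flipped, its total $Z$ lies between $1$ and $M$.

Suppose that before round $j$ the helper is at rest and the earlier tiles contain $L\in\{0,1\}$ centers in level $+$, with all remaining centers in level $0$. Let $N$ be the occupancy of tile $j$. The round has four steps.

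1. Exchange $0$ and $+$ on tile $j$.
2. Flip the helper if and only if $2N+L=2$. This uses weight 2 on tile $j$ and weight 1 on earlier tiles.
3. Exchange $0$ and $+$ on tile $j$ if and only if the helper's total $Z$ equals $k_0$.
4. Flip the helper if and only if the total $Z$ of tile $j$ equals 1.

Step 2 flips the helper precisely when $N=1$ and $L=0$. In that case, step 3 leaves the single center in level $+$ and step 4 resets the helper. Otherwise, step 3 undoes step 1 and step 4 does nothing. By induction, $S$ rounds excite exactly the active center. After every step the state is a product of basis states, so all phases are global.

In the second stage the windows exchange roles. The helper now has one center in level $+$, and its flips exchange $+$ and $-$. Its total $Z$ is $k_0=1$ at rest and $-1$ when flipped, so the same argument applies.

Every test has $|\nu-k|\le2M<K$. Each of the $2S$ rounds takes less than $4\pi/\chi$. ∎

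After selection, the total $Z$ of a window equals $\sigma^z$ of its active center. Equation (6) then gives each circuit layer in time at most $\pi/4\chi$. Selective rotations of levels $\pm$ give the single-qubit gates.

### 3.4 Scaling

An average Hamiltonian is useful for a large array only if the necessary pulse rate does not grow with the array. This must hold even though a random layer contains arbitrarily close pairs. Define
$$\Lambda_2=\sum_{i\in I}\sum_{j,k}|J_{ij}J_{jk}|,\qquad i,j,k\text{ distinct}.$$

**Lemma 7.** *Repeat the cycle of Proposition 5, of duration $t_c$, for a time $T$ that is a multiple of $t_c$. The resulting evolution $U$ satisfies, for every $O$ supported in $I$,*

$$
\|U^\dagger OU-e^{iH_0T}Oe^{-iH_0T}\|\le T\|O\|\big[10\eta\Lambda_1+2\Lambda_R+t_c(8\Lambda_1^2+4\Lambda_2)\big].
\tag{7}
$$

*Proof.* Let $H(t)$ be the Hamiltonian in the current frame. Write its terms touching $I$ as $H_0+E+\dot G(t)$, with $G(0)=0$. Then $G(T)=0$, and $G$ is a sum of pair terms with $\|G_{ij}\|\le t_c|J_{ij}|$.

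The operator $O_t=e^{iH_0(T-t)}Oe^{-iH_0(T-t)}$ stays supported in $I$. The difference in Eq. (7) therefore equals
$$i\int_0^TU(t)^\dagger[E+\dot G,O_t]\,U(t)\,dt .$$
Integrating the $\dot G$ term by parts bounds its norm by
$$T\sup_t\Big(2\|E\|\|O\|+\big\|[H(t),[G,O_t]]\big\|+\big\|[G,\dot O_t]\big\|\Big).$$

For $i\in I$, the commutator $[G_{ij},O_t]$ is supported in $I\cup\{j\}$. Summing over pairs bounds the second term by $4t_c(\Lambda_1^2+\Lambda_2)\|O\|$. Since $\chi\le|J_{ij}|$ across each bond, $\|H_0\|\le\Lambda_1$. The third term is thus at most $4t_c\Lambda_1^2\|O\|$. ∎

*Proof of Theorem 1.* Each stripe has mean occupancy one, so a window has no singly occupied stripe with probability $(1-1/e)^S$. Its guard is occupied with probability at most $2\delta S(S+1)/w$. It contains more than $M$ centers with probability at most $S/M$. Choose $\delta$ and $M$ so that the last two probabilities sum to at most $\varepsilon/2n$.

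Next we bound the sums $\Lambda$ for the whole light cone. The integral of $|J|^{3/4}$ over an infinite layer converges, since $r^{-9/4}$ is integrable near zero in three dimensions and at infinity in two. Its part beyond $R$ is $O(R^{-1/4})$. Subadditivity of $x^{3/4}$ and the Poisson formula for sums over distinct points give
$$\mathbb E\Lambda_1^{3/4}=O(nS^2),\qquad\mathbb E\Lambda_2^{3/4}=O(nS^3),\qquad\mathbb E\Lambda_R^{3/4}=O(nS^2R^{-1/4}),$$
in units with $a=J_0=1$. These bounds do not depend on the sample size. By Markov's inequality, except with probability $\varepsilon/2$, the sums $\Lambda_1$, $\Lambda_2$ and $R^{1/3}\Lambda_R$ are bounded by a polynomial in $n$, $S$ and $1/\varepsilon$.

On the remaining event, whose probability is at least (3), run Proposition 6 followed by the circuit. Evolve $O$ backward through the ideal operations. It stays within the light cone, so Lemma 7 applies to every interval. Each layer of selective pulses between intervals adds at most $2\eta nM\|O\|$.

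The errors add over polynomially many steps. Polynomially large $R$, $1/\eta$ and $1/t_c$ make their sum at most $\varepsilon\|O\|$. None of these choices changes the duration. ∎

### 3.5 Limits

To assess the tolerance and speed, consider two neighboring windows with one center each and no other centers. Selection is then unnecessary, and the guards can be placed just outside the windows. Our protocol implements $U_*=e^{-i\pi\sigma^z\sigma^z/4}$ for all placements, to any accuracy, in time $\pi/4\chi$.

Let $\Pi$ project onto the two-qubit subspace, and define the fidelity $\mathcal F=|\mathrm{tr}(U_*^\dagger\Pi U\Pi)|^2/16$. When $a-w>\sqrt2h$, let $[J_-,J_+]$ be the range of the bare coupling.

**Proposition 8.**

*(a) If $0<a-w\le\sqrt2h$, some placement admits no entangling gate.*

*(b) If $a-w>\sqrt2h$, any sequence achieving $\mathcal F\ge1-\varepsilon$ for all placements has $T\ge(\pi/4-\arcsin\sqrt\varepsilon)/J_-$.*

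*(c) If, in addition, the pulses act identically throughout each window, as in site-addressed composite pulses, then*
$$T\ge\frac1{2e^2\beta J_+}\left[\frac{\ln(1/3\varepsilon)}{\ln\beta}-1\right],\qquad\beta=\frac{\sqrt{J_+}+\sqrt{J_-}}{\sqrt{J_+}-\sqrt{J_-}} .$$

*Proof.* For (a), $J$ vanishes at the allowed displacement $(a-w)(1,0,1/\sqrt2)$.

For (b), fix the pulses at the weakest placement and treat $J$ as a parameter. Then $\|\partial_J^kU\|\le T^k$. At $J=0$, $\Pi U\Pi$ is a product of two contractions $u_1,u_2$, each satisfying $|\mathrm{tr}\,u|^2+|\mathrm{tr}\,\sigma^zu|^2\le4$. The Cauchy–Schwarz inequality gives $\mathcal F(0)\le\frac12$.

The fidelity is the squared overlap of a fixed vector with $U$ applied to a maximally entangled state. Hence $\arccos\sqrt{\mathcal F}$ changes by at most $J_-T$ between $J=0$ and $J=J_-$, which proves (b).

Part (c) uses the standard polynomial method. Now $\mathcal F$ depends on the placement only through $J$, and $|\partial_J^k\mathcal F|\le(2T)^k$. Take $m=\lceil2e^2\beta J_+T\rceil$. On $[0,J_+]$, the degree-$m$ Taylor polynomial of $1-\mathcal F$ at zero has error at most $(e\beta)^{-m-1}$. Chebyshev's extremal bound, extrapolating from $[J_-,J_+]$ to zero, gives
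$$\tfrac12\le\beta^m\big[\varepsilon+(e\beta)^{-m-1}\big]\le\beta^m\varepsilon+e^{-2}.$$
Thus $\beta^m\varepsilon>1/3$, which proves (c). ∎

The condition $a-w>\sqrt2h$ is therefore the exact placement tolerance for a pair. For $w=a/2$ and $h=a/4$, the far corner of the box gives $J_-<0.226\,J_0/a^3$. Our gate is then within a factor of 11 of the limit (b) as $\varepsilon\to0$. By (c), its advantage over every composite-pulse sequence grows without bound in the same limit.

## 4 Outlook

Within the model of Eq. (1), a regular register requires only a layer of known density and thickness. The precision that would otherwise be demanded of growth and implantation is supplied by a single control sequence, which works on a sample of any size.

The cost is substantial. For $a=15$ nm, with one center anywhere in each $7.5\times7.5\times3.75$ nm window, Eq. (2) gives $\chi\approx2\pi\times0.33$ kHz and a gate time of 0.38 ms. For an unpatterned layer at 1 ppm with $S=12$, about 0.4% of windows lack a singly occupied stripe, but $\chi$ is only about $2\pi\times1$ Hz. That is far too slow for present dense samples.

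The pulse count, although polynomial, is large and has not been optimized, and the gradients must resolve the guard width. We have not treated finite pulse duration, decoherence, imperfect polarization, charge conversion or local readout. We therefore claim no fault-tolerance threshold.

These costs suggest combining the protocol with coarse patterning, which would keep the guards empty and concentrate centers in the tiles. Fabrication would then need to deliver coherent centers within broad regions, and the pulses would correct their number and position.
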